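\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Ac}{\mathscr{A}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\leb}{\mathscr{L}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\esper}{\mathbb{E}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\normA}[1]{\|#1\|_{\Ac}}
\newcommand{\scal}[2]{\langle #1\,|\,#2\rangle}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
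\newtheorem{remark}[theorem]{Remark}

\title[Sharp hypotheses for the total variation distance]{Mod-$\phi$ convergence:\\ Sharp hypotheses for the asymptotics\\ of the total variation distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chhaibi, Delbaen, M\'eliot and Nikeghbali computed the asymptotics of the total variation distance between a mod-$\phi$ convergent sequence in $\Z^d$ and an approximation scheme of order $r$. Their formula requires expansions of the derivatives of the residues, moment and independence assumptions on the reference law, and $r\geq\lfloor d/2\rfloor$. We prove it for all $d$ and $r$, and for every reference law attracted to a stable law, under a condition in the Wiener algebra which is necessary if the formula is to hold for all choices of the parameters. We then decide when a pointwise expansion of the residues is enough. If the reference law has $r+3$ moments, a remainder $O(|\xi|^{r+1}\omega(|\xi|))$ guarantees the formula if and only if $\omega(t)=o(|\log t|^{-d/4})$. We also find the exact threshold for the class of laws with $q$ moments, $2\leq q<r+3$. Along the way, the factor $(\log\la)^{1/2}$ in an inequality of Barbour, Kowalski and Nikeghbali is lowered to $(\log\la)^{1/4}$, which is shown to be optimal.
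\end{abstract}

\maketitle

\hrule
\tableofcontents
\hrule
\bigskip

\section{Introduction}

\subsection{Exact asymptotics in the Poisson approximation}
Let $X_n$ be a sum of $n$ independent Bernoulli variables with parameters $p_1,\ldots,p_n$. Suppose that $\la_n=\sum_{i\leq n}p_i$ goes to infinity and that $\sum_i p_i^2$ converges. Deheuvels and Pfeifer \cite{DP86} found the exact size of the error in the Poisson approximation:
$$\sum_{k\in\N}\left|\proba[X_n=k]-\E^{-\la_n}\frac{\la_n^k}{k!}\right|\sim\frac{2}{\sqrt{2\pi\E}}\,\frac{\sum_{i}p_i^2}{\la_n}.$$
Hwang \cite{Hwa99} showed that such formulas do not depend on independence. They hold when the generating function of $X_n$, divided by that of the Poisson law, converges on a complex disc of radius larger than $1$.

Barbour, Kowalski and Nikeghbali \cite{BKN14} considered this ratio, called the \emph{residue}, on the unit circle only. They obtained upper bounds for approximations of arbitrary order by signed measures. For the total variation distance, their bound either uses two derivatives of the residue or loses a factor $\sqrt{\log\la_n}$. Chhaibi, Delbaen, M\'eliot and Nikeghbali \cite{CDMN20} then computed the exact asymptotics of the local, Kolmogorov and total variation distances, for general infinitely divisible reference laws. Unconditional bounds with explicit constants were given later in \cite{MNV22}, for analytic residues and the Poisson law on $\N$; see also \cite{Roo15} for sums of independent random vectors.

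In \cite{CDMN20}, the local and Kolmogorov distances only require the first term of the expansion of the residues at the origin. The total variation distance requires much more, especially in dimension $d\geq2$. The aim of this paper is to find what it really requires.

\subsection{Reference laws and approximation schemes}\label{subsec:setting}
We identify the torus $\T^d$ with $[-\pi,\pi]^d$. For a summable function $h$ on $\Z^d$, we write $\widehat h(\xi)=\sum_k h(k)\,\E^{\I\scal{k}{\xi}}$, and $\|h\|_u$ for its $\ell^u$ norm. These Fourier transforms form the Wiener algebra $\Ac$, with norm $\normA{\widehat h}=\|h\|_1$. The Fourier coefficients of $f\in\Ac$ are denoted $c_k(f)$. For two signed measures,
$$\dtv(\mu,\nu)=\sum_{k\in\Z^d}|\mu(k)-\nu(k)|=\normA{\widehat\mu-\widehat\nu}.$$

A \emph{reference law} is given by an exponent
$$\phi(\xi)=\sum_{j}\Pi(j)\,(\E^{\I\scal{j}{\xi}}-1),$$
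where $\Pi$ is a finite positive measure on $\Z^d\setminus\{0\}$ whose support generates the group $\Z^d$. (A deterministic translation would not change any distance.) There is then a constant $M>0$ such that
\begin{equation}\label{eq:M}
\mathrm{Re}\,\phi(\xi)\leq-M|\xi|^2\qquad\text{on }[-\pi,\pi]^d.
\end{equation}
We denote $\pi_\la$ the law with Fourier transform $\E^{\la\phi}$, and $Y_\la$ a random vector with this law. It has a moment of order $q$ if and only if $\Pi$ has one \cite[\S25]{Sat99}.

We always assume that $\pi_1$ is in the domain of attraction of a stable law which is not carried by a hyperplane. Thus there are $a_\la\in\Z^d$ and a non-decreasing function $b_\la\to\infty$ such that $Z_\la=(Y_\la-a_\la)/b_\la$ converges in law to a stable density $g$. We use three classical facts. The density $g$ is smooth with bounded derivatives. The ratio $b_{2\la}/b_\la$ has a limit $B\in(1,\infty)$. Finally, one has the local limit theorem of Gnedenko and Rva\v{c}eva \cite[Theorem 6.1]{Rva62}:
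\begin{equation}\label{eq:llt}
\lim_{\la\to\infty}\ \sup_{k\in\Z^d}\left|b_\la^d\,\pi_\la(k)-g\!\left(\frac{k-a_\la}{b_\la}\right)\right|=0.
\end{equation}
This is usually stated for integer $\la$; one passes to real $\la$ by convolution with the tight family $(\pi_t)_{0\leq t\leq1}$.

When $m_2=\sum_j|j|^2\,\Pi(j)$ is finite, we set $m=\sum_j j\,\Pi(j)$ and we take $b_\la=\sqrt\la$. Then $g$ is the centred Gaussian density with covariance $\sum_j jj^t\,\Pi(j)$.

Following \cite{CDMN20}, an \emph{approximation scheme} consists of parameters $\la_n\to\infty$, probability measures $\mu_n$ and real signed measures $\nu_n$ of mass $1$, with
$$\widehat{\mu_n}=\E^{\la_n\phi}\,\psi_n,\qquad\widehat{\nu_n}=\E^{\la_n\phi}\,\chi_n,$$
where the residues $\psi_n,\chi_n\in\Ac$ converge uniformly on $\T^d$. Throughout, $r\geq0$ is an integer, and
$$s=r+1,\qquad K_d=\lfloor d/2\rfloor+1.$$
The basic hypothesis is that, as $\xi\to0$ and uniformly in $n$,
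\begin{equation}\tag{H1}\label{eq:H1}
\psi_n(\xi)-\chi_n(\xi)=P_n(\I\xi)+o(|\xi|^{s}),
\end{equation}
where the $P_n$ are real homogeneous polynomials of degree $s$ which converge to a polynomial $P$. We set
$$T_n(\xi)=P_n(\E^{\I\xi_1}-1,\ldots,\E^{\I\xi_d}-1),\qquad\rho_n=\psi_n-\chi_n-T_n,$$
so that \eqref{eq:H1} means $\rho_n(\xi)=o(|\xi|^s)$ uniformly in $n$. The formula under study is
\begin{equation}\tag{TV}\label{eq:TV}
\lim_{n\to\infty}\,(b_{\la_n})^{s}\,\dtv(\mu_n,\nu_n)=\int_{\R^d}|P(\partial)g(x)|\,dx.
\end{equation}
If $d=1$, $m_2=\sigma^2$ and $P(x)=\beta x^s$, the right-hand side is $|\beta|\,\sigma^{-s}\,\esper|H_s(\mathcal N)|$, with $H_s$ the Hermite polynomial and $\mathcal N$ a standard Gaussian variable.

\subsection{Hypotheses on the residues}
In dimension $1$, \cite[Theorem 3.11]{CDMN20} proves \eqref{eq:TV} for a reference law with a third moment, when $\psi_n'-\chi_n'$ has a two-term expansion at $0$ (hypothesis (H2) there). In dimension $d\geq2$, \cite[Theorem 5.9]{CDMN20} assumes two-term expansions of the derivatives of order $K_d$ (hypothesis (H2d)). It also assumes that $r\geq\lfloor d/2\rfloor$, and that the reference law has independent coordinates and enough moments. The order $r=0$ is thus excluded as soon as $d\geq2$.

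The natural question is whether \eqref{eq:H1} alone implies \eqref{eq:TV}. We show that it does not, and we measure exactly what is missing.
\begin{itemize}
\item For all $d$, $r$ and all reference laws, \eqref{eq:TV} follows from a condition on the local Wiener norm of $\rho_n$. This condition does not involve $\phi$, and it is necessary if the formula is to hold for all parameters (Theorem \ref{thm:criterion}). It holds under hypotheses weaker than (H2) and (H2d) (Corollary \ref{cor:smooth}).
\item The positivity of $\mu_n$ can replace all the derivatives. Suppose that the reference law has $r+3$ moments and that $\chi_n$ satisfies a mild condition, which is automatic for the usual schemes. Then the bound $\rho_n(\xi)=O(|\xi|^s\omega(|\xi|))$ guarantees \eqref{eq:TV} \emph{if and only if} $\omega(t)=o(|\log t|^{-d/4})$. For the class of laws with $q$ moments, $2\leq q<r+3$, the exact condition is $\omega(t)=O(t^{d(r+3-q)/(2q)})$ (Theorem \ref{thm:threshold}).
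\item The loss $\sqrt{\log\la}$ in \cite[Theorem 3.2]{BKN14} can be lowered to $(\log\la)^{1/4}$, and no further. In dimension $d$ the optimal exponent is $d/4$ (Theorem \ref{thm:log}).
\item Convergence of the residues in $\Cc^{r+1}$ is sufficient if and only if $r\geq\lfloor d/2\rfloor$ (Theorem \ref{thm:Cs}).
\end{itemize}
The last three results concern reference laws with a finite variance. When $q<r+3$, the threshold is exact for the whole class, and we do not determine it for each individual law.

\subsection{Outline of the paper}
In Section \ref{sec:wiener}, we compare the convolution by $\pi_\la$ with a frequency cut-off. This gives the general criterion in Section \ref{sec:general}. In Section \ref{sec:small}, we find how far from $\pi_\la$ a probability measure with a small residue can be. The main step there is to turn a Rudin--Shapiro polynomial into the residue of a positive measure. Section \ref{sec:thresholds} contains the exact thresholds, and Section \ref{sec:applications} two applications. The letters $c$ and $C$ denote positive constants that may change from line to line. They never depend on $n$, $\la$, $t$ or $\delta$.

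\section{Smoothing inequalities in the Wiener algebra}\label{sec:wiener}

\subsection{Comparison with a frequency cut-off}
Fix a smooth even function $\vartheta:\R^d\to[0,1]$, equal to $1$ for $|\xi|\leq\frac12$ and to $0$ for $|\xi|\geq1$. Let $v$ be the Schwartz function with Fourier transform $\vartheta$, and set $v_R(x)=R^dv(Rx)$. For $t\in(0,1]$, let $V_t$ be the restriction of $v_t$ to $\Z^d$. By Poisson summation,
$$\widehat{V_t}=\vartheta_t:=\vartheta(\cdot/t)\qquad\text{on }[-\pi,\pi]^d.$$
We write $\Delta_ih(k)=h(k-e_i)-h(k)$; this operator multiplies $\widehat h$ by $\E^{\I\xi_i}-1$. For any Schwartz function $w$,
\begin{equation}\label{eq:riemann}
\sup_{0<t\leq1}\ \sup_{y\in\R^d}\ t^d\sum_{k\in\Z^d}|w(tk-y)|<\infty.
\end{equation}
Writing differences as integrals of derivatives, one deduces
\begin{equation}\label{eq:V}
\|\Delta^\alpha V_t\|_1\leq C_\alpha\,t^{|\alpha|},\qquad\|V_t(\cdot-j)-V_t\|_1\leq C\min(1,t|j|).
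\end{equation}

The next result is a lattice analogue of the description of homogeneous Besov spaces by the heat semigroup \cite[Chapter 2]{BCD11}. Its proof uses no derivative of $\phi$.

\begin{theorem}[Norm estimate]\label{thm:norm}
Let $\kappa$ be a summable function on $\Z^d$. The constants below do not depend on $\kappa$.
\begin{enumerate}
\item Let $a>0$ and $u\in\{1,\infty\}$. There is a constant $C$, and for each $\tau\in(0,1]$ there are constants $C_\tau$ and $\la_\tau$, such that for $\la\geq\la_\tau$,
$$b_\la^a\,\|\kappa*\pi_\la\|_u\leq C\sup_{0<t\leq\tau}\frac{\|\kappa*V_t\|_u}{t^a}+\frac{C_\tau}{\la}\,\|\kappa\|_u.$$
\item There is $c_0>0$ such that, for $\la$ large enough and $t\leq c_0/b_\la$,
$$\|\kappa*V_t\|_1\leq C\,\|\kappa*\pi_\la\|_1.$$
\end{enumerate}
\end{theorem}

For $h$ summable, set $S_\la h(x)=b_\la^d\,h(a_\la+\lfloor b_\la x\rfloor)$, the integer part being taken coordinatewise. Then $\|S_\la h\|_{\leb^1(\R^d)}=\|h\|_1$.

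\begin{lemma}\label{lem:scaling}
If $t_\la b_\la\to R\in(0,\infty)$, then for every multi-index $\alpha$,
$$b_\la^{|\alpha|}\,S_\la(\Delta^\alpha V_{t_\la}*\pi_\la)\longrightarrow v_R*(-\partial)^\alpha g\qquad\text{in }\leb^1(\R^d).$$
Moreover, $\eps(R)=\lim_{\la\to\infty}\|\pi_\la-V_{R/b_\la}*\pi_\la\|_1$ exists and goes to $0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
The functions $w_\la(y)=b_\la^{d+|\alpha|}\,(\Delta^\alpha V_{t_\la})(\lfloor b_\la y\rfloor)$ converge pointwise to $w=(-\partial)^\alpha v_R$, and they are dominated by $C(1+|y|)^{-d-1}$. So they converge in $\leb^1$. The left-hand side in the statement is the function $x\mapsto\esper[w_\la(x-Z_\la)]$. Since $z\mapsto w(\cdot-z)$ is a bounded continuous map with values in $\leb^1$, and since $Z_\la$ converges in law, the limit is $w*g$.

By \eqref{eq:llt} and Scheff\'e's lemma, $S_\la\pi_\la\to g$ in $\leb^1$. Hence $\eps(R)=\|g-v_R*g\|_{\leb^1}$, which goes to $0$ because $\int v=1$.
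\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
(1) Choose $R$ with $\eps(R)<\frac12(2B)^{-a}$, and set $t=R/b_\la$. Take $\la_\tau$ so large that, for $\la\geq\la_\tau$,
$$t\leq\tau,\qquad b_{2\la}\leq2B\,b_\la,\qquad\|\pi_\la-V_t*\pi_\la\|_1\leq\tfrac12(2B)^{-a}.$$
Let $N$ be the supremum in the statement, and $F(\la)=b_\la^a\|\kappa*\pi_\la\|_u$. The identity
$$\kappa*\pi_{2\la}=(\kappa*V_t)*\pi_{2\la}+(\kappa*\pi_\la)*(\pi_\la-V_t*\pi_\la)$$
gives $F(2\la)\leq(2BR)^aN+\frac12F(\la)$ for $\la\geq\la_\tau$. Write $\la=2^J\la'$ with $\la'\in[\la_\tau,2\la_\tau)$ and iterate:
$$F(\la)\leq2(2BR)^aN+2^{-J}\,(b_{2\la_\tau})^a\,\|\kappa\|_u.$$
Since $2^{-J}\leq2\la_\tau/\la$, this is the claim.

(2) Let $\widetilde\pi$ be the law of $Y_\la-a_\la$. By \eqref{eq:V} and the tightness of $(Z_\la)$, one can choose $c_0$ such that
$$\|V_{2t}*\widetilde\pi-V_{2t}\|_1\leq C\,\esper[\min(1,2c_0|Z_\la|)]\leq\tfrac12$$
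for $\la$ large and $t\leq c_0/b_\la$. The function $h=\kappa*V_t$ satisfies $h=h*V_{2t}$, so $\|h*\widetilde\pi-h\|_1\leq\frac12\|h\|_1$. Therefore $\|h\|_1\leq2\|h*\pi_\la\|_1\leq2\|V_t\|_1\,\|\kappa*\pi_\la\|_1$.
\end{proof}

\subsection{Discrete derivatives of the reference law}

\begin{proposition}\label{prop:main}
For every multi-index $\alpha\neq0$, the function $\partial^\alpha g$ is integrable, and
$$b_\la^{|\alpha|}\,S_\la(\Delta^\alpha\pi_\la)\longrightarrow(-\partial)^\alpha g\qquad\text{in }\leb^1(\R^d).$$
\end{proposition}

\begin{proof}
Theorem \ref{thm:norm}(1) and \eqref{eq:V} give $\|\Delta^\alpha\pi_\la\|_1\leq Cb_\la^{-|\alpha|}$ for $\la$ large. With $t=R/b_{\la/2}$,
$$\Delta^\alpha\pi_\la-\Delta^\alpha V_t*\pi_\la=(\Delta^\alpha\pi_{\la/2})*(\pi_{\la/2}-V_t*\pi_{\la/2}).$$
Set $F_R=v_{BR}*(-\partial)^\alpha g$. By Lemma \ref{lem:scaling},
$$\limsup_{\la\to\infty}\big\|b_\la^{|\alpha|}S_\la(\Delta^\alpha\pi_\la)-F_R\big\|_{\leb^1}\leq C\,\eps(R),$$
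with $C$ independent of $R$. Thus $(F_R)$ is a Cauchy family in $\leb^1$ as $R\to\infty$. It converges pointwise to $(-\partial)^\alpha g$, and the result follows.
\end{proof}

\section{Asymptotics of the distance for a general scheme}\label{sec:general}

In this section the positivity of $\mu_n$ is not used. We denote $\kappa_n$ the function with $\widehat{\kappa_n}=\rho_n$, and
$$\eps_1(t)=\sup_n\ \sup_{0<|\xi|\leq t}\ \frac{|\rho_n(\xi)|}{|\xi|^s}.$$
Under \eqref{eq:H1}, $\eps_1(t)\to0$ as $t\to0$. We have
\begin{equation}\label{eq:split}
\mu_n-\nu_n=P_n(\Delta)\pi_{\la_n}+\kappa_n*\pi_{\la_n}.
\end{equation}

\subsection{A criterion in the Wiener algebra}
The two terms of \eqref{eq:split} cannot compensate each other.

\begin{proposition}\label{prop:additive}
Under \eqref{eq:H1},
$$(b_{\la_n})^s\,\dtv(\mu_n,\nu_n)=\|P(\partial)g\|_{\leb^1}+(b_{\la_n})^s\,\normA{\rho_n\,\E^{\la_n\phi}}+o(1).$$
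In particular, \eqref{eq:TV} holds if and only if $\normA{\rho_n\,\E^{\la_n\phi}}=o((b_{\la_n})^{-s})$.
\end{proposition}

\begin{proof}
Apply $(b_{\la_n})^sS_{\la_n}$ to the two terms of \eqref{eq:split}, and call the results $F_n$ and $E_n$. By Proposition \ref{prop:main}, $F_n\to F=(-1)^sP(\partial)g$ in $\leb^1$. By Fourier inversion,
$$\|\kappa_n\|_\infty\leq\|\rho_n\|_\infty\leq C,\qquad\|\kappa_n*V_t\|_\infty\leq C\,\eps_1(t)\,t^{s+d}.$$
Theorem \ref{thm:norm}(1), with $u=\infty$ and $a=s+d$, gives $\limsup_n\|E_n\|_\infty\leq C\eps_1(\tau)$ for every $\tau$. So $E_n\to0$ uniformly. As in the Brezis--Lieb lemma \cite{BL83}, we now use
$$0\leq|F|+|E_n|-|F+E_n|\leq2\min(|F|,|E_n|).$$
The integral of the right-hand side goes to $0$ by dominated convergence.
\end{proof}

Consider the following condition, in which the reference law does not appear:
\begin{equation}\tag{W}\label{eq:W}
\lim_{n\to\infty,\ t\to0}\ t^{-s}\,\normA{\rho_n\,\vartheta_t}=0.
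\end{equation}
The limit is a joint limit, with no relation between $n$ and $t$.

\begin{theorem}\label{thm:criterion}
Let $d\geq1$ and $r\geq0$ be arbitrary, and let $\phi$ be any reference law as in \S\ref{subsec:setting}. Assume \eqref{eq:H1} and $\sup_n\normA{\psi_n-\chi_n}<\infty$. Then \eqref{eq:W} implies \eqref{eq:TV}. More precisely, \eqref{eq:W} holds if and only if
$$(b_{\la_n'})^s\,\normA{(\psi_n-\chi_n)\,\E^{\la_n'\phi}}\longrightarrow\|P(\partial)g\|_{\leb^1}$$
for every sequence $\la_n'\to\infty$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:additive} applies with any sequence $\la'_n\to\infty$. So the displayed limit is equivalent to $(b_{\la'_n})^s\|\kappa_n*\pi_{\la'_n}\|_1\to0$. The norms $\|\kappa_n\|_1$ are bounded. Hence \eqref{eq:W} implies this limit, by Theorem \ref{thm:norm}(1) with $u=1$ and $a=s$.

If \eqref{eq:W} fails, there are an increasing sequence $(n_i)$ and $t_i\to0$ such that $\|\kappa_{n_i}*V_{t_i}\|_1\geq c\,t_i^s$. Let $\la'_{n_i}$ be the largest power of $2$ with $t_i\,b_{\la'_{n_i}}\leq c_0$, and set $\la_n'=n$ for the other indices. Then $\la'_n\to\infty$, and $t_i\,b_{\la'_{n_i}}\geq c_0/(2B)$ for $i$ large. By Theorem \ref{thm:norm}(2), $(b_{\la'_n})^s\|\kappa_n*\pi_{\la'_n}\|_1$ stays away from $0$ along $(n_i)$.
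\end{proof}

\subsection{Two sufficient conditions}

\begin{corollary}\label{cor:smooth}
For all $d\geq1$, $r\geq0$ and all reference laws, \eqref{eq:TV} follows from \eqref{eq:H1} and either of the following conditions.
\begin{enumerate}
\item The functions $\psi_n-\chi_n$ are of class $\Cc^{K_d}$ on $\T^d\setminus\{0\}$, and
$$|\partial^\alpha(\psi_n-\chi_n)(\xi)|\leq C\,|\xi|^{s-|\alpha|}\qquad\text{for }|\alpha|\leq K_d.$$
\item The sequence $(\psi_n-\chi_n)$ converges for the norm $\sum_k(1+|k|)^s\,|c_k(\cdot)|$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The functions $T_n$, and therefore $\rho_n$, satisfy the same bounds. Let $\widehat h=\rho_n\,(\vartheta_t-\vartheta_{t/2})$, which is supported in $t/4\leq|\xi|\leq t$. By Parseval's identity,
$$\|h\|_2\leq C\eps_1(t)\,t^{s+\frac d2},\qquad\big\||k|^{K_d}h\big\|_2\leq C\,t^{s-K_d+\frac d2}.$$
Let $R\geq1$. As in the proof of Bernstein's theorem on absolutely convergent series, apply the Cauchy--Schwarz inequality separately for $|k|\leq R/t$ and for $|k|>R/t$. This gives
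$$\|h\|_1\leq C\,t^s\left(\eps_1(t)\,R^{\frac d2}+R^{\frac d2-K_d}\right).$$
Summing over the scales $t,t/2,t/4,\ldots$ gives the same bound for $\normA{\rho_n\vartheta_t}$. Since $K_d>d/2$, we get \eqref{eq:W} by letting $t\to0$ and then $R\to\infty$. The case $t=1$ shows that $\rho_n\vartheta_1$ is bounded in $\Ac$. Finally, $\rho_n(1-\vartheta_1)$ is bounded in $\Cc^{K_d}$, hence in $\Ac$. So Theorem \ref{thm:criterion} applies.

(2) The sequence $(\kappa_n)$ converges in the weighted norm, and by \eqref{eq:H1} its moments of order at most $s$ vanish. By Taylor's formula and \eqref{eq:riemann},
$$\sum_k\Big|V_t(k-j)-\sum_{|\alpha|\leq s}\frac{(-tj)^\alpha}{\alpha!}\,t^d\,(\partial^\alpha v)(tk)\Big|\leq C\min(|tj|^s,|tj|^{s+1}).$$
Hence $\|\kappa_n*V_t\|_1\leq Ct^s\sum_j|\kappa_n(j)|\,|j|^s\min(1,t|j|)$. The last sum goes to $0$ with $t$, uniformly in $n$, and Theorem \ref{thm:criterion} applies.
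\end{proof}

\begin{remark}
As in the proofs of \cite{CDMN20}, we understand the remainders in (H2) and (H2d) to be bounded on the whole torus, uniformly in $n$. These hypotheses then imply \eqref{eq:H1} and condition (1), by integration. So Corollary \ref{cor:smooth} contains \cite[Theorems 3.11 and 5.9]{CDMN20}.

The argument for (2) is the moment expansion used for the heat equation in \cite{DZ92}. For the fractional Laplacian on $\Z^d$ and $r=0$, Chen and Li \cite{CL26} obtained the order of magnitude $1/b_\la$ under a first moment condition. In that setting, \eqref{eq:TV} provides the constant and the higher orders.
\end{remark}

\section{Probability measures with a small residue}\label{sec:small}

From now on, the reference law has a finite variance. This section proves the following non-asymptotic result.

\begin{theorem}\label{thm:log}
\mbox{}
\begin{enumerate}
\item Suppose that $\Pi$ has an exponential moment, and fix $\sigma\geq0$ and $D\geq1$. Let $\widehat\mu=\psi\,\E^{\la\phi}$ and $\widehat\nu=\chi\,\E^{\la\phi}$, where $\mu$ is a probability measure and $\nu$ is a real measure of mass $1$. Assume that $\normA{\chi}\leq D$ and $c_k(\chi)=0$ for $|k|>D$. If $\E^{-\la}\leq\delta\leq\frac12$ and $|\psi(\xi)-\chi(\xi)|\leq\delta\,(\sqrt\la\,|\xi|)^\sigma$ on $\T^d$, then
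$$\dtv(\mu,\nu)\leq C(\phi,\sigma,D)\ \delta\,(\log(1/\delta))^{d/4}.$$
\item For every reference law with a finite variance and every integer $l\geq1$, there are $\delta_0,c,C>0$ with the following property. If $\E^{-\la}\leq\delta\leq\delta_0$, there is a probability measure $\mu$ whose residue $\psi=\widehat\mu\,\E^{-\la\phi}$ is a trigonometric polynomial, and such that
\begin{gather*}
|\psi(\xi)-1|\leq\delta\,\min(1,\sqrt\la\,|\xi|)^l,\\
c\,\delta\,(\log(1/\delta))^{d/4}\leq\dtv(\mu,\pi_\la)\leq\normA{\psi-1}\leq C\,\delta\,(\log(1/\delta))^{d/4}.
\end{gather*}
\end{enumerate}
\end{theorem}

Taking $l\geq\sigma$ in (2) shows that (1) is optimal up to the constant. For the Poisson law on $\N$ and $|\psi-\chi|\leq K|\xi|^\sigma$ with $K$ and $\sigma>0$ fixed, the worst distance is thus of order $\la^{-\sigma/2}(\log\la)^{1/4}$. The bound of \cite[Theorem 3.2]{BKN14} is $\la^{-\sigma/2}(\log\la)^{1/2}$.

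\subsection{The upper bound}
The next lemma refines \cite[Corollary 2.3]{BKN14}, with Parseval's identity in place of a local estimate. Related comparisons of $\leb^1$ and $\leb^2$ distances, for Gaussian mixtures, appear in \cite[Appendix E]{JPW23}.

\begin{lemma}\label{lem:positive}
Let $\mu$ be a probability measure, and $\nu$ a real measure of mass $1$ with $\widehat\nu=\chi\,\E^{\la\phi}$. For $x\geq1$,
$$\dtv(\mu,\nu)\leq Cx^{d/2}\,\|\widehat\mu-\widehat\nu\|_{\leb^2}+2\normA{\chi}\,\proba[|Y_\la-\la m|>x]+2\sum_{|k|>x}|c_k(\chi)|.$$
\end{lemma}

\begin{proof}
The two measures have the same mass, so $\dtv(\mu,\nu)=2\sum_k(\nu(k)-\mu(k))_+$. On the set $\{|k-\la m|\leq2x\}$, which has $O(x^d)$ points, use the Cauchy--Schwarz inequality and Parseval's identity. Outside this set, use $(\nu-\mu)_+\leq|\nu|$, which holds because $\mu\geq0$. Finally, $|\nu|$ is at most the convolution of $\pi_\la$ with $(|c_k(\chi)|)_k$.
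\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}(1)]
By \eqref{eq:M}, $\|\widehat\mu-\widehat\nu\|_{\leb^2}\leq C\delta\la^{-d/4}$. There is $\theta_0>0$ such that each coordinate $Y'$ of $Y_\la-\la m$ satisfies $\log\esper[\E^{\theta Y'}]\leq C\la\theta^2$ for $|\theta|\leq\theta_0$. Take $\theta=\pm\theta_0\sqrt{\log(1/\delta)/\la}$ and $x=A\sqrt{\la\log(1/\delta)}$. If the constant $A$ is large enough, then $x\geq D$, and Markov's inequality gives $\proba[|Y_\la-\la m|>x]\leq2d\,\delta$. Lemma \ref{lem:positive} concludes.
\end{proof}

\subsection{Construction of extremal residues}\label{subsec:construction}
Fix linearly independent points $j_1,\ldots,j_d$ in the support of $\Pi$. Let $\la\geq1$ and $L=\lceil4\sqrt{m_2\la}\,\rceil$, so that $L\leq C\sqrt\la$. For a polynomial $Q(z_1,\ldots,z_d)$, set
$$Q^\sharp(\xi)=Q\big(\E^{\I L\scal{j_1}{\xi}},\ldots,\E^{\I L\scal{j_d}{\xi}}\big).$$
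The norms of $Q$ are those of the function $\theta\mapsto Q(\E^{\I\theta})=Q(\E^{\I\theta_1},\ldots,\E^{\I\theta_d})$. In particular $\normA{Q^\sharp}=\normA{Q}$. The \emph{degree} of $Q$ is its largest degree in a single variable, and $\mathbf 1=(1,\ldots,1)$.

\begin{lemma}\label{lem:separated}
If $\eta$ is supported on $L'\Z^d$ for an integer $L'\geq4\sqrt{m_2\la}$, then $\|\eta*\pi_\la\|_1\geq\frac12\|\eta\|_1$. In particular, $\normA{Q^\sharp\,\E^{\la\phi}}\geq\frac12\normA{Q}$.
\end{lemma}

\begin{proof}
By Chebyshev's inequality, the ball $\{|k-\la m|<L'/2\}$ carries at least $\frac34$ of the mass of $\pi_\la$. Its translates by $L'\Z^d$ are disjoint. Splitting $\pi_\la$ along this ball gives $\|\eta*\pi_\la\|_1\geq(\frac34-\frac14)\|\eta\|_1$.
\end{proof}

We recall the Rudin--Shapiro polynomials \cite{Rud59}. If $N'$ is a power of $2$, there is a polynomial $\mathcal R$ of degree $N'-1$ with coefficients $\pm1$, such that $|\mathcal R|\leq\sqrt{2N'}$ on the unit circle.

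\begin{lemma}\label{lem:RS}
Fix $l\geq1$. For $N\geq l+1$, there is a real polynomial $Q_N$ of degree at most $N$, divisible by $(1-z_1)^l$, such that
$$|Q_N(\E^{\I\theta})|\leq\min(1,|\theta|)^l,\qquad c\,N^{d/2}\leq\normA{Q_N}\leq N^{d/2}.$$
\end{lemma}

\begin{proof}
Let $N'$ be the largest power of $2$ not exceeding $N/(l+1)$, and
$$Q_N(z)=\left(\frac{1-z_1}{2}\right)^{l}\ \prod_{i=1}^d\frac{\mathcal R(z_i^{l+1})}{\sqrt{2N'}}.$$
No two monomials combine when the product is expanded, so $\normA{Q_N}=(N'/2)^{d/2}$.
\end{proof}

The function $(1+\delta Q_N)^\sharp\,\E^{\la\phi}$ need not be the Fourier transform of a positive measure, since negative coefficients may dominate in the tails. We repair this by adding very small positive masses beyond the support of $Q_N$.

\begin{lemma}\label{lem:repair}
Fix $l\geq1$. There are $c_1,\delta_1>0$ with the following property. Suppose $\E^{-\la}\leq\delta\leq\delta_1$, and set $N=\lfloor c_1\sqrt{\log(1/\delta)}\rfloor$. Then $N\geq l+1$, and there is a real polynomial $U$ such that:
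\begin{enumerate}
\item $\normA{U}\leq\delta^{1/4}$, $\|U\|_{\Cc^l}\leq\delta^{1/4}$ and $|U(\E^{\I\theta})|\leq\delta^{1/4}\min(1,|\theta|)^l$;
\item for every real polynomial $Q$ of degree at most $N$ with $Q(\mathbf 1)=0$ and $\|Q\|_\infty\leq1$, the function $(1+\delta(Q+U))^\sharp\,\E^{\la\phi}$ is the Fourier transform of a probability measure.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\Lambda_i=\la\,\Pi(j_i)$ and $H=2dN$. Since $L\leq C\sqrt\la$ and $\log(1/\delta)\leq\la$, we can choose $c_1$ so small that, for all $i$,
\begin{equation}\label{eq:H}
HL\leq\frac{\Lambda_i}{2},\qquad\frac{(HL)^2}{\Lambda_i}\leq\frac18\log\frac1\delta.
\end{equation}
We then take $\delta_1\leq\E^{-1}$ small, so that in particular $N\geq l+1$. Define
$$U(z)=\sqrt\delta\ \sum_{i=1}^d\left(z_i^H-\sum_{a=0}^{l-1}\binom Ha(z_i-1)^a\right).$$
We have $\normA{U}\leq C\sqrt\delta\,N^l$ and $\|U\|_{\Cc^l}\leq H^l\normA{U}$. By Taylor's formula in the unit disc, $|U(\E^{\I\theta})|\leq C\sqrt\delta\,N^l|\theta|^l$. Since $N=O(\sqrt{\log(1/\delta)})$, property (1) holds for $\delta_1$ small.

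For (2), write
$$1+\delta(Q+U)=1+\sum_{y\in\{0,\ldots,N\}^d}q_y\,z^y+\delta^{3/2}\sum_{i=1}^dz_i^H.$$
By Parseval's identity $\normA{Q}\leq(N+1)^{d/2}$. Thus, for $\delta_1$ small,
$$\sum_y|q_y|\leq\delta\,(N+1)^{d/2}+C\delta^{3/2}N^l\leq\delta^{7/8}.$$
Let $\mathcal P$ be the product of the Poisson laws with parameters $\Lambda_1,\ldots,\Lambda_d$. Its translate by $y\in\N^d$ is carried by $\N^d$, and its density with respect to $\mathcal P$ is
$$D_y(k)=\prod_{i=1}^d\frac{k_i(k_i-1)\cdots(k_i-y_i+1)}{\Lambda_i^{y_i}}\geq0.$$
We claim that for all $k\in\N^d$,
\begin{equation}\label{eq:density}
1+\sum_yq_y\,D_{Ly}(k)+\delta^{3/2}\sum_{i=1}^dD_{HLe_i}(k)\geq0.
\end{equation}
Let $w=\max(1,k_1/\Lambda_1,\ldots,k_d/\Lambda_d)$. For $y\in\{0,\ldots,N\}^d$ we have $D_{Ly}(k)\leq w^{dNL}=w^{HL/2}$. So the middle term of \eqref{eq:density} is at least $-\delta^{7/8}\,w^{HL/2}$, and this settles the case $w=1$. Otherwise $w=k_i/\Lambda_i>1$ for some $i$. By \eqref{eq:H} and the inequality $1-x\geq\E^{-2x}$ on $[0,\frac12]$,
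$$D_{HLe_i}(k)\geq w^{HL}\left(1-\frac{HL}{\Lambda_i}\right)^{HL}\geq\delta^{1/4}\,w^{HL}.$$
Hence $1+\delta^{3/2}D_{HLe_i}(k)\geq1+\delta^{7/4}\,w^{HL}\geq2\,\delta^{7/8}\,w^{HL/2}$, which proves \eqref{eq:density}.

Take the positive measure with density \eqref{eq:density} with respect to $\mathcal P$. Push it forward by $k\mapsto\sum_ik_ij_i$, and convolve it with the compound Poisson law whose L\'evy measure is the restriction of $\la\Pi$ to the complement of $\{j_1,\ldots,j_d\}$. The result is a positive measure with the required Fourier transform. Its mass is $1$ because $Q(\mathbf 1)=U(\mathbf 1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}(2)]
With $N$ and $U$ as in Lemma \ref{lem:repair}, set $\psi=1+c_2\,\delta\,(Q_N+U)^\sharp$, where $c_2\in(0,1]$. By convexity, this is the residue of a probability measure $\mu$. Since $L\leq C\sqrt\la$, the pointwise bound holds if the constant $c_2$ is small enough. For $\delta_0$ small, $\normA{Q_N+U}$ lies between two constant multiples of $(\log(1/\delta))^{d/4}$. Lemma \ref{lem:separated} concludes.
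\end{proof}

\section{The exact thresholds}\label{sec:thresholds}

\subsection{Pointwise hypotheses}
Call \emph{modulus} a bounded non-decreasing function $\omega:(0,\infty)\to(0,\infty)$ with $\omega(0^+)=0$ and $\omega(2t)\leq C\omega(t)$. We consider the following quantitative form of \eqref{eq:H1}:
\begin{equation}\tag{H$\omega$}\label{eq:Hw}
\sup_n|\rho_n(\xi)|\leq C\,|\xi|^s\,\omega(|\xi|)\qquad\text{on }\T^d.
\end{equation}
We call a scheme \emph{tame} if $\sup_n\sum_k(1+|k|)^s\,|c_k(\chi_n)|<\infty$. This is a condition on the approximating measures only. It is automatic when the $\chi_n$ are trigonometric polynomials of bounded degree, as for the schemes of order $r$ of \cite{CDMN20} and their derived schemes.

\begin{theorem}\label{thm:threshold}
Let $d\geq1$ and $r\geq0$, and let $\omega$ be a modulus.
\begin{enumerate}
\item Fix a reference law with a moment of order $r+3$. Every tame scheme with \eqref{eq:Hw} satisfies \eqref{eq:TV} if and only if
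$$\omega(t)=o\big(|\log t|^{-d/4}\big)\qquad(t\to0).$$
This condition is necessary for every reference law with a finite variance.
\item Let $2\leq q<r+3$. Every tame scheme with \eqref{eq:Hw}, for every reference law with a moment of order $q$, satisfies \eqref{eq:TV} if and only if
$$\omega(t)=O(t^\gamma)\qquad(t\to0),\qquad\text{where }\gamma=\frac{d\,(r+3-q)}{2q}.$$
\end{enumerate}
In the counterexamples, $P$ can be prescribed arbitrarily, and $\psi_n\to1$ in $\Ac$.
\end{theorem}

In particular, \eqref{eq:H1} does not imply \eqref{eq:TV}, even for the Poisson law on $\N$. For the sufficiency, we first bound the tails by the truncation method of Fuk and Nagaev \cite{FN71}.

\begin{lemma}\label{lem:tail}
One has $\proba[|Y_\la-\la m|>x]=o(\la^{-s/2})$ in each of the following cases:
\begin{enumerate}
\item $\Pi$ has a moment of order $q=s+2$, and $x=A\sqrt{\la\log\la}$ with $A$ a large enough constant;
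\item $\Pi$ has a moment of order $q\in[2,s+2)$, and $x=\eps\,\la^{\frac12+\frac\gamma d}$ with $\eps>0$ fixed.
\end{enumerate}
\end{lemma}

\begin{proof}
Remove from $Y_\la$ the jumps of norm larger than $y$, where $y\to\infty$. This changes $Y_\la$ with probability at most $\la\,\Pi(|j|>y)=o(\la y^{-q})$, and it changes the mean by at most $\la m_2/y$. For $\theta>0$, set
$$\Gamma=\sum_{|j|\leq y}|j|^2\,\E^{\theta|j|}\,\Pi(j).$$
Each centred coordinate of the truncated vector has a log-Laplace transform at $\pm\theta$ bounded by $\la\theta^2\Gamma$. So, if $x\geq2\la m_2/y$,
$$\proba[|Y_\la-\la m|>x]\leq o(\la y^{-q})+2d\,\exp\left(-\frac{\theta x}{2\sqrt d}+\la\theta^2\Gamma\right).$$
In case (1), take $y=\sqrt\la$ and $\theta=\sqrt{(\log\la)/\la}$. Splitting the sum at $|j|=1/\theta$ gives
$$\Gamma\leq\E\,m_2+\theta\,\E^{\sqrt{\log\la}}\sum_j|j|^3\,\Pi(j)=O(1).$$
Thus $\la\theta^2\Gamma=O(\log\la)$, while $\theta x=A\log\la$.

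In case (2), take $y=\eps'x$ and $\theta=\frac{\gamma\log\la}{d\,y}$. Then $\Gamma\leq m_2\la^{\gamma/d}$, so $\la\theta^2\Gamma=o(1)$. Also $\theta x=\frac{\gamma\log\la}{d\,\eps'}$, and we choose the constant $\eps'$ small.

In both cases the exponential term is $o(\la^{-s/2})$, and $\la y^{-q}$ is a constant multiple of $\la^{-s/2}$.
\end{proof}

\begin{proposition}\label{prop:L2}
Consider a tame scheme and real homogeneous polynomials $P_n\to P$ of degree $s$; the hypothesis \eqref{eq:H1} is not assumed. Set
$$J_n=(\la_n)^{\frac s2+\frac d4}\,\|\rho_n\,\E^{\la_n\phi}\|_{\leb^2}.$$
Then \eqref{eq:TV} holds if $\Pi$ has a moment of order $s+2$ and $J_n=o((\log\la_n)^{-d/4})$. It also holds if $\Pi$ has a moment of order $q\in[2,s+2)$ and $J_n=O((\la_n)^{-\gamma/2})$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:positive} to $\mu_n$ and to the measure with residue $\chi_n+T_n$, which is again tame. With $\la=\la_n$,
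$$\la^{s/2}\,\normA{\rho_n\E^{\la\phi}}\leq C\left(\frac{x}{\sqrt\la}\right)^{d/2}J_n+C\la^{s/2}\,\proba[|Y_\la-\la m|>x]+C\left(\frac{\sqrt\la}{x}\right)^{s}.$$
Take $x$ as in Lemma \ref{lem:tail}. The last two terms go to $0$. The first term is $o(1)$ in the first case, and at most $C\eps^{d/2}$ with $\eps$ arbitrary in the second. We conclude by \eqref{eq:split} and Proposition \ref{prop:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
There is an integer $l_0\geq1$ such that $\omega(t')\leq C(t'/t)^{l_0}\,\omega(t)$ for $t'\geq t$. With \eqref{eq:M} and \eqref{eq:Hw}, this gives $J_n\leq C\,\omega(\la_n^{-1/2})$. Both sufficiency statements therefore follow from Proposition \ref{prop:L2}.

For the necessity, set $l=s+l_0$. Then for all $t>0$ and all $\xi$,
\begin{equation}\label{eq:doubling}
t^s\,\omega(t)\,\min(1,|\xi|/t)^l\leq C\,|\xi|^s\,\omega(|\xi|).
\end{equation}
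Given $P$, we take $P_n=P$ and $\chi_n=1-T_n$, so that the scheme is tame and $\rho_n=\psi_n-1$. By Proposition \ref{prop:additive} and \eqref{eq:doubling}, it is enough to find $t_n\to0$ and probability measures $\mu_n$ such that, with $\la_n=t_n^{-2}$,
\begin{equation}\label{eq:goal}
\begin{gathered}
|\psi_n(\xi)-1|\leq C\,t_n^s\,\omega(t_n)\min(1,|\xi|/t_n)^l,\qquad\normA{\psi_n-1}\to0,\\
\dtv(\mu_n,\pi_{\la_n})\geq c\,t_n^s.
\end{gathered}
\end{equation}

\emph{Necessity in (1).} If the condition fails, there are $t_n\to0$ with $\omega(t_n)\geq c\,|\log t_n|^{-d/4}$. Set $\delta_n=t_n^s\,\omega(t_n)$. Then $\log(1/\delta_n)\sim s\,|\log t_n|$, so Theorem \ref{thm:log}(2) applies for $n$ large. It gives \eqref{eq:goal}.

\emph{Necessity in (2).} Suppose that $\omega(t)/t^\gamma$ is unbounded near $0$. Choose $t_n\to0$ so fast that
$$\omega(t_n)\geq2^{nd}\,t_n^\gamma,\qquad n\,t_n^s\to0,\qquad N_n:=\lfloor2^{-n}\,t_n^{-2\gamma/d}\rfloor\geq l+1.$$
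Set $L_n=\lceil4\sqrt{(d+1)\la_n}\,\rceil$ and $\delta_n=n\,t_n^s\,N_n^{-d/2}$. Then
$$\delta_n\leq Cn\,2^{nd/2}\,t_n^{s+\gamma}\leq C\,t_n^s\,\omega(t_n).$$
Define a real measure $\eta_n$ of mass $0$ on $L_n\Z^d$ by
$$\widehat{\eta_n}(\xi)=\delta_n\,Q_{N_n}(\E^{\I L_n\xi_1},\ldots,\E^{\I L_n\xi_d}).$$
By Lemma \ref{lem:RS}, $c\,n\,t_n^s\leq\|\eta_n\|_1\leq n\,t_n^s$. Since $2\gamma q/d=s+2-q$,
$$\frac{1}{\la_n}\sum_k|k|^q\,|\eta_n(k)|\leq C\,n\,t_n^{s+2}\left(\frac{N_n}{t_n}\right)^q\leq C\,n\,2^{-nq}.$$
Choose $n_0$ such that these quantities have sum at most $1$ over $n\geq n_0$. For $k\neq0$, define
$$\Pi(k)=1_{k\in\{e_1,\ldots,e_d\}}+\sum_{n\geq n_0}\frac{|\eta_n(k)|}{\la_n}.$$
This reference law has a moment of order $q$, and $m_2\leq d+1$. For $n\geq n_0$, the measure $\la_n\Pi+\eta_n$ is positive on $\Z^d\setminus\{0\}$. Let $\mu_n$ be the compound Poisson law with this L\'evy measure. As $\eta_n$ has mass $0$, its residue is $\psi_n=\exp(\widehat{\eta_n})$. The first line of \eqref{eq:goal} follows. For $n$ large, Lemma \ref{lem:separated} gives
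$$\dtv(\mu_n,\pi_{\la_n})\geq\|\eta_n*\pi_{\la_n}\|_1-\|\eta_n\|_1^2\geq c\,n\,t_n^s,$$
which is the second line.
\end{proof}

\begin{remark}
Some condition on $\chi_n$ is unavoidable. Take $\psi_n=1$ and $\chi_n=1+\delta_nQ_{N_n}^\sharp$, with $\delta_n=\la_n^{-s/2}\omega(\la_n^{-1/2})$ and with $N_n$ such that $\delta_nN_n^{d/2}\sim\la_n^{-s/4}$. For any modulus $\omega$, this scheme satisfies \eqref{eq:Hw} with $P=0$, and by Lemma \ref{lem:separated} it violates \eqref{eq:TV}.
\end{remark}

\begin{remark}
One may add to $T_n$ a bounded real combination of finitely many monomials of degree larger than $s$ in the variables $\E^{\I\xi_i}-1$. By Proposition \ref{prop:main}, such terms are negligible, and the proof is unchanged. This is useful when $\gamma>1$.
\end{remark}

\subsection{Convergence in spaces of smooth functions}
We now explain the role of the restriction $r\geq\lfloor d/2\rfloor$. Say that a scheme is \emph{of type $(r,a)$}, with $a\geq r+1$, if $\psi_n$ and $\chi_n$ converge in $\Cc^a(\T^d)$ and have the same derivatives at $0$ up to order $r$. The derivatives of order $s$ are then equicontinuous, so \eqref{eq:H1} holds.

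\begin{theorem}\label{thm:Cs}
Fix a reference law with a finite variance. Every scheme of type $(r,r+1)$ satisfies \eqref{eq:TV} if and only if $r\geq\lfloor d/2\rfloor$. If the reference law has a moment of order $r+3$, then every tame scheme of type $(r,r+2)$ satisfies \eqref{eq:TV}, for all $d$ and $r$.
\end{theorem}

It is classical that $\Cc^s(\T^d)\not\subset\Ac$ when $s\leq d/2$ (see \cite{Wai65}). We need a version of this fact for polynomials without negative powers.

\begin{lemma}\label{lem:Cs}
Suppose $s\leq d/2$. For every $A\geq1$, there is a real polynomial $Q$ divisible by $(1-z_1)^{s+1}$, with $\|Q\|_{\Cc^s}\leq1/A$ and $\normA{Q}\geq A$.
\end{lemma}

\begin{proof}
Fix an integer $h\geq1$. For each $d$-tuple $\zeta$ of $h$-th roots of unity, set
$$F_\zeta(z)=\prod_{i=1}^d\left(\frac1h\sum_{a=0}^{h-1}(\overline{\zeta_i}\,z_i)^a\right)^2.$$
This polynomial has degree less than $2h$, and $\normA{F_\zeta}=1$. Parseval's identity on $(\Z/h\Z)^d$ gives $\sum_\zeta|F_\zeta|=1$ on the torus.

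With $l=s+1$ in Lemma \ref{lem:RS}, set $G_N=N^{-s}z_1^NQ_N$. Then $\normA{G_N}\geq c$, because $s\leq d/2$. By Bernstein's inequality, $\|\partial^\beta G_N\|_\infty\leq(2N)^{|\beta|}N^{-s}$. Choose large integers $N_\zeta$ such that the ratio of any two of them lies outside $(\frac13,3)$, and define
$$f(z)=\sum_\zeta F_\zeta(z)\,G_{N_\zeta}(z_1^{2h},\ldots,z_d^{2h}).$$
The exponents of $z_1$ in the term of index $\zeta$ lie in $[2hN_\zeta,4hN_\zeta+2h)$, and these intervals are disjoint. Within one term, no two monomials combine. Therefore
$$\normA{f}=\sum_\zeta\normA{G_{N_\zeta}}\geq c\,h^d.$$
Now let $|\alpha|\leq s$ and apply Leibniz's rule to $\partial^\alpha f$. The terms in which $F_\zeta$ is not differentiated contribute at most $(4h)^s\sum_\zeta|F_\zeta|=(4h)^s$. The others contribute $O_h(1/\min_\zeta N_\zeta)$. So $\|f\|_{\Cc^s}\leq(4h)^s+1$ if the $N_\zeta$ are large enough, and the ratio $\normA{f}/\|f\|_{\Cc^s}$ goes to infinity with $h$.

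Taking the real or the imaginary parts of the coefficients of $f$ preserves the divisibility by $(1-z_1)^{s+1}$ and does not increase the $\Cc^s$ norm. One of the two choices keeps at least half of the Wiener norm. A multiple of this polynomial has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Cs}]
If $r\geq\lfloor d/2\rfloor$, then $s\geq K_d$. By Taylor's formula, a scheme of type $(r,r+1)$ satisfies condition (1) of Corollary \ref{cor:smooth}. A scheme of type $(r,r+2)$ satisfies \eqref{eq:Hw} with $\omega(t)=\min(t,1)$, so the last assertion follows from Theorem \ref{thm:threshold}(1).

Suppose now $r<\lfloor d/2\rfloor$, that is $s\leq d/2$. Let $Q^{(n)}$ be given by Lemma \ref{lem:Cs} with $A=n$. Set $\delta_n=\la_n^{-s/2}$, and take $\la_n\geq n$ so large that Lemma \ref{lem:repair} applies with $l=s+1$ and $N\geq\deg Q^{(n)}$. Then
$$\psi_n=\big(1+\delta_n(Q^{(n)}+U)\big)^\sharp$$
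is the residue of a probability measure $\mu_n$. The derivatives of $\psi_n-1$ at $0$ vanish up to order $s$, and
$$\|\psi_n-1\|_{\Cc^s}\leq C\,\delta_n\,L^s\left(\frac1n+\delta_n^{1/4}\right)\longrightarrow0.$$
With $\chi_n=1$, this is a scheme of type $(r,r+1)$ with $P=0$. However, Lemma \ref{lem:separated} gives $\la_n^{s/2}\,\dtv(\mu_n,\pi_{\la_n})\geq\frac{n-1}{2}$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Schemes with a constant residue}
In examples, one usually knows a rate for the uniform convergence $\psi_n\to\psi$, and one wants a residue $\chi$ that does not depend on $n$. For the total variation distance, \cite[Theorem 3.16]{CDMN20} needs (H2) and a rate for derivatives. A uniform rate is in fact enough.

\begin{corollary}\label{cor:derived}
Suppose that the reference law has a moment of order $r+3$, and that $\widehat{\mu_n}=\E^{\la_n\phi}\psi_n$ with
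$$\|\psi_n-\psi\|_\infty=o\big(\la_n^{-s/2}\,(\log\la_n)^{-d/4}\big).$$
Let $\chi$ be a trigonometric polynomial with real coefficients, such that $\psi(\xi)-\chi(\xi)=P(\I\xi)+O(|\xi|^{s+1})$. Then \eqref{eq:TV} holds for $\widehat{\nu_n}=\E^{\la_n\phi}\chi$. The statement becomes false if $o$ is replaced by $O$.
\end{corollary}

\begin{proof}
With $P_n=P$, we have $\rho_n=(\psi_n-\psi)+O(|\xi|^{s+1})$. By \eqref{eq:M},
$$J_n\leq C\la_n^{s/2}\,\|\psi_n-\psi\|_\infty+C\la_n^{-1/2},$$
and Proposition \ref{prop:L2} applies. For the last assertion, take $\psi=\chi=1$, and apply Theorem \ref{thm:log}(2) with $\delta=\la_n^{-s/2}(\log\la_n)^{-d/4}$.
\end{proof}

\subsection{Prime divisors in residue classes}
Fix $a\geq3$, and let $u_1,\ldots,u_d$ be the invertible classes modulo $a$, so that $d=\varphi(a)\geq2$. Choose an integer uniformly in $\{1,\ldots,n\}$. Let $X_{n,i}$ be the number of its distinct prime divisors in the class $u_i$, and let $\mu_n$ be the law of $(X_{n,1},\ldots,X_{n,d})$. The Selberg--Delange method (\cite[Chapter II.5]{Ten95}, \cite[Theorem 5.15]{CDMN20}) shows that
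$$(\log n)^{1-\frac{z_1+\cdots+z_d}{d}}\ \esper\big[z_1^{X_{n,1}}\cdots z_d^{X_{n,d}}\big]$$
converges locally uniformly on $\mathbb C^d$. So there is mod-$\phi$ convergence in every space $\Cc^k$, with $\la_n=\log\log n$ and $\phi(\xi)=\frac1d\sum_i(\E^{\I\xi_i}-1)$.

The approximation $\nu_n$ by $d$ independent Poisson variables with parameter $\frac1d\log\log n$ has order $r=0<\lfloor d/2\rfloor$. It is therefore outside the scope of \cite[Theorem 5.9]{CDMN20}, but Corollary \ref{cor:smooth}(2) applies. Here $P(x)=\sum_i\beta_ix_i$, where
$$\beta_i=\lim_{n\to\infty}\left(\esper[X_{n,i}]-\frac{\log\log n}{d}\right)=\lim_{n\to\infty}\Bigg(\sum_{\substack{p\leq n\\ p\equiv u_i\bmod a}}\frac1p-\frac{\log\log n}{d}\Bigg).$$
The density $g$ has covariance $\frac1d I_d$, so $\|P(\partial)g\|_{\leb^1}=\sqrt{2d/\pi}\,|\beta|$. Hence
$$\dtv(\mu_n,\nu_n)=\sqrt{\frac{2\,\varphi(a)\,\sum_{i=1}^{d}\beta_i^2}{\pi\,\log\log n}}+o\left(\frac{1}{\sqrt{\log\log n}}\right).$$

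\end{document}
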